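\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\At}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
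\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\End}{\operatorname{End}}

\title{Formal neighborhoods of the boundary strata in the moduli of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Polishchuk's quotient presentation of the formal neighborhoods of boundary divisors to all closed boundary strata of $\Mb_{g,n}$. In characteristic zero we then find, for every stratum, the exact order up to which its neighborhood agrees with the neighborhood of the zero section in the normal bundle. This order is $0$, $1$, $2$ or $\infty$, and it can be read off from the dual graph. In particular, a boundary divisor of $\Mb_g$ has a linear formal neighborhood if and only if $g\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ga$ be a connected stable graph of genus $g$ with $n$ legs and with a nonempty set of edges $E$. The {\it type} $(g_v,n_v)$ of a vertex $v$ consists of its genus and its valence, legs included. By a half-edge we mean a half of an edge, never a leg, and $h'$ denotes the half-edge opposite to $h$. Set
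$$X=\prod_v\Mb_{g_v,n_v},\qquad X^\circ=\prod_v\MM_{g_v,n_v}.$$
The clutching morphism $X\to\Mb_{g,n}$ is finite and unramified. Hence $X$ has a formal neighborhood $\wh X$, which \'etale locally is a completion of $\Mb_{g,n}$ along a closed embedding. We write $I$ for the ideal of $X$ in $\wh X$, and $X^{(k)}$ for the substack defined by $I^{k+1}$. For $e=\{h,h'\}\in E$, let $D_e\subset\wh X$ be the divisor along which the node $e$ persists. The normal bundle of $X$ is $N=\bigoplus_e N_e$, where $N_e^\vee=L_hL_{h'}$ is the product of the cotangent lines at the marked points $p_h$ and $p_{h'}$ (see \cite[Ch.\ XII, XIII]{ACG}).

In \cite{P} Polishchuk introduced the {\it extended clutching construction}. It joins two marked points with formal parameters $x$, $y$ by the equation $xy=q$, where $q$ is nilpotent. He also introduced a group scheme $\GG_{\rm glue}$, acting by changes of $x$ and $y$. His main theorem \cite[Thm.\ 1.1]{P} concerns graphs with one edge and no legs. It identifies the quotient of the space of gluing data by $\GG_{\rm glue}$ with a $\G_m$-torsor over $X^{(k)}$. The identification is made over an open part of $X$: the two curves are irreducible if the edge is separating, and the curve is smooth otherwise.

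Our first result removes these restrictions. Let $\wt X\to X$ classify formal parameters $x_h$ at all the points $p_h$. Let $S=\Spf\Z[\![q_e : e\in E]\!]$, and let $\GG_\Ga$ be the product over $S$ of the groups $\GG_{\rm glue}$, one for each edge.

\begin{theorem}\label{quot-thm}
Over $\Z$, extended clutching identifies $[(\wt X\times S)/\GG_\Ga]$ with the $\G_m^E$-torsor over $\wh X$ of trivializations of the line bundles $\OO(D_e)$. The function $q_e$ corresponds to the canonical section of $\OO(D_e)$. In particular, the quotient of the locus $(q_e)_{e\in E}^{k+1}=0$ is the restriction of this torsor to $X^{(k)}$.
\end{theorem}

The proof follows the strategy of \cite{P}. Most of this paper is devoted to the next question, which is when the group can be eliminated from this presentation. From now on we work over $\C$, except in Sec.\ \ref{graph-sec}. For an open substack $U\subset X$, we call $U^{(k)}$ {\it linear} if it is isomorphic to the $k$th neighborhood of the zero section in $N|_U$, by an isomorphism that is the identity on $U$. Let $\ell(U)$ be the supremum of such $k$. Polishchuk proved that $\ell=\infty$ for $\De_{1,1}\subset\Mb_2$ and for the one-nodal locus of $\De_0\subset\Mb_2$ \cite[Thm.\ 1.2(i)]{P}. We compute $\ell$ for all graphs.

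A half-edge is {\it heavy} if its vertex has genus $\ge2$. An {\it elliptic tail} is a vertex of type $(1,1)$. A {\it toric tail} is a vertex of type $(0,3)$ that carries either a loop or two legs. We refer to both as {\it tails}.

\begin{theorem}\label{lin-thm}
One has $\ell(X)=\ell(X^\circ)$. This number $\ell$ is determined as follows.

\noindent
(i) The formal neighborhood $\wh X$ is isomorphic to the formal neighborhood of the zero section in $N$, so that $\ell=\infty$, in each of the following cases:
\begin{itemize}
\item[(a)] all vertices have genus $\le1$;
\item[(b)] $\Ga$ consists of a vertex of genus $2$, with any number of legs, and tails attached to it;
\item[(c)] $\Ga$ is a vertex of type $(2,2)$ with a loop, i.e., $X$ is the stratum $\Mb_{2,2}\to\De_0\subset\Mb_3$.
\end{itemize}

\noindent
(ii) For all other graphs,
\begin{itemize}
\item $\ell=0$ if some heavy half-edge is opposite to a vertex of type other than $(0,3)$ and $(1,1)$;
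\item $\ell=2$ if every heavy half-edge is opposite to a toric tail;
\item $\ell=1$ in the remaining cases.
\end{itemize}
If moreover $\Ga$ has no vertices of type $(0,3)$, then $(X^\circ)^{(\ell+1)}$ does not even retract onto $X^\circ$.
\end{theorem}

Thus a stratum that is linear to the third order is linear to all orders. For divisors in $\Mb_g$, which we view through their clutching morphisms, the theorem reads as follows.

\begin{cor}
The formal neighborhoods of all boundary divisors of $\Mb_2$ and $\Mb_3$ are linear. For $g\ge4$, the first neighborhood of $\De_{1,g-1}$ is linear and the second one has no retraction. For the other boundary divisors with $g\ge 4$, already the first neighborhood has no retraction.
\end{cor}

In particular, the first neighborhood of $\De_{1,g-1}$, which is described in \cite[Thm.\ 1.2(ii)]{P} as a quotient by $\G_a\rtimes\G_m^2$, is always linear. Our statements are formal, and we do not study the convergence of the linearizations.

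Cases (a) and (b) develop two ideas from \cite[Sec.\ 4]{P}: curves of genus $1$ have canonical parameters, and translations of a tail can be undone. Case (c) is different. There we build an Euler vector field on $\wh X$ by means of a vanishing theorem on $\Mb_{2,2}$. The use of such fields for linearization is standard (see e.g.\ \cite{BLM}), and obstructions to linearity go back to \cite{Gr}. In our situation the obstructions come from affine and projective connections at the heavy half-edges.

We prove Theorem \ref{quot-thm} in Sec.\ \ref{graph-sec}. In Sec.\ \ref{chart-sec} we compute the transition maps between gluing charts and obtain the lower bounds for $\ell(X)$, apart from case (c). Sec.\ \ref{obs-sec} contains the upper bounds for $\ell(X^\circ)$. Case (c) is treated in Sec.\ \ref{g3-sec}.

\section{Extended clutching along a stable graph}\label{graph-sec}

\subsection{Charts at a node}

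For a nilpotent element $q$ of a ring $R$ put $A_q=R[\![x,y]\!]/(xy-q)$. Every element of $A_q$ can be written uniquely as $r+xf(x)+yg(y)$. The localizations of $A_q$ at $x$ and at $y$ are $R(\!(x)\!)$ and $R(\!(y)\!)$. The group $\GG_{\rm glue}(R)$ consists of the automorphisms $(x,y)\mapsto(ux,u^{-1}y)$ with $u\in A_q^*$.

We use the following result \cite[Prop.\ 3.3, 3.4, Lem.\ 4.6]{P}. Extended clutching is an equivalence, compatible with base change, between
\begin{itemize}
\item flat proper curves over $R$ with two disjoint smooth sections and formal parameters at them;
\item flat proper curves over $R$ with a closed subscheme $\operatorname{Spec}R/(q)$ and an isomorphism of the completion along it with $A_q$, under which the subscheme is $x=y=0$.
\end{itemize}
It does not change the complement of the glued points. Acting by $\GG_{\rm glue}(R)$ on the isomorphism corresponds to {\it regluing} the first curve. This means that we keep the complement of the sections, and replace $R[\![x]\!]\subset R(\!(x)\!)$ and $R[\![y]\!]\subset R(\!(y)\!)$ by the power series rings in the new coordinates.

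An object of $\wh X(R)$ is a stable curve over $R$, together with a lift to $X$ modulo some nilpotent ideal. A {\it node chart} at the edge $\{h,h'\}$ is a nilpotent element $q\in R$ and an isomorphism of $A_q$ with the completion of the curve along this node. We require that, modulo a nilpotent ideal, $x$ is a parameter on the branch $h$ and $y$ is a parameter on the branch $h'$. Node charts exist locally on $R$, since $xy=q$ is the versal deformation of a node with ordered branches.

The next lemma is a form of a statement well known in logarithmic geometry (cf.\ \cite{Ka}). It strengthens \cite[Prop.\ 2.6]{P}, where the ideals $(x)$ and $(y)$ are assumed to be preserved.

\begin{lemma}\label{node-lem}
For two node charts $(q,x,y)$ and $(q',x',y')$ at the same edge, there are unique $u\in A_q^*$ and $c\in R^*$ such that $x'=cux$ and $y'=u^{-1}y$. One has $q'=cq$.
\end{lemma}

\begin{proof}
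Choose a nilpotent ideal $J\ni q,q'$ modulo which $x'=c_1xf(x)$ and $y'=c_2yg(y)$, where $c_1,c_2$ are units and $f(0)=g(0)=1$. Congruences below are coefficientwise. The units
\begin{equation}\label{units-eq}
u_1=c_1f/g,\qquad u_2=c_2g/f
\end{equation}
satisfy $u_1u_2\in R^*$, and $x'\equiv u_1x$, $y'\equiv u_2y$ modulo $J$.

Suppose that $x'=u_1(x+\epsilon_1)$ and $y'=u_2(y+\epsilon_2)$, with $u_1u_2\in R^*$ and $\epsilon_1\equiv\epsilon_2\equiv0$ modulo $J^i$, $i\ge1$. Since $x'y'\in R$, the element $x\epsilon_2+y\epsilon_1$ is constant modulo $J^{i+1}$. This forces $\epsilon_1\in xR[\![x]\!]$ and $\epsilon_2\in yR[\![y]\!]$ modulo $J^{i+1}$. Applying \eqref{units-eq} to $x+\epsilon_1$ and $y+\epsilon_2$, we correct $u_1$ and $u_2$ so that the errors vanish modulo $J^{i+1}$. Existence follows by induction.

For uniqueness, let $cux=x$ and $u^{-1}y=y$, with $u=r+xf(x)+yg(y)$. In $R(\!(y)\!)$ we have $u=1$, so $g=0$ and $r=1$. In $R(\!(x)\!)$ we have $u=c^{-1}$, so $f=0$ and $c=1$.
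\end{proof}

\subsection{Proof of Theorem \ref{quot-thm}}

Apply the above equivalence at all edges. For a flat family, stability and the combinatorial type can be checked modulo a nilpotent ideal. Hence $(\wt X\times S)(R)$ is the groupoid of objects of $\wh X(R)$ equipped with a node chart at every edge.

Node charts exist locally. By Lemma \ref{node-lem}, two collections of them differ by a unique collection $(u_e,c_e)_{e\in E}$, and every such collection occurs. The constants $c_e$ multiply under composition, and $\GG_\Ga$ is defined by $c_e=1$. Therefore $[(\wt X\times S)/\GG_\Ga]$ is a $\G_m^E$-torsor over $\wh X$. The function $q_e$ on it has weight one for the $e$th factor, so it is a section of the associated line bundle on $\wh X$. Its zero scheme is the Cartier divisor $D_e$. This identifies the line bundle and the section with $\OO(D_e)$ and its canonical section. \qed

\section{Gluing charts}\label{chart-sec}

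\subsection{Transition maps}

Let $V\to X$ be \'etale, and let $\si=(x_h)$ be a choice of formal parameters over $V$. The differentials $dx_h$ trivialize the bundles $N_e$. So extended clutching gives a {\it gluing chart}
$$\Phi_\si:\wh N_V\to\wh V,$$
where $\wh N_V$ is the completion of $N|_V$ along the zero section. It is an isomorphism, since it is the identity on $V$ and the $q_e$ are local equations of the $D_e$. It does not change when the $x_h$ are rescaled. The divisors on which the other nodes persist are, in this chart, pull-backs from $V$.

Parameters at $p_h$ modulo rescaling and terms $O(x^3)$ form a torsor under $L_h$. Parameters modulo M\"obius substitutions $x\mapsto c_0x/(1-cx)$ and terms $O(x^4)$ form a torsor under $L_h^2$. These are the torsors of affine and projective connections at $p_h$. We denote their classes by
$$\alpha_h\in H^1(L_h),\qquad\beta_h\in H^1(L_h^2).$$

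Let $\At$ be the sheaf of $\G_m^E$-invariant vector fields on $N$. It is an extension of $T_X$ by $\OO^E$. The {\it weight} of a vector field on $N$ is its eigenvalue under the bracket with $\sum q_e\partial_{q_e}$.

Fix $e=\{h,h'\}$ and write $x=x_h$, $y=x_{h'}$, $q=q_e$. For $j\ge1$, the regluing $y\mapsto y+\epsilon y^{1-j}$, $\epsilon^2=0$, deforms the pointed curves together with their cotangent vectors. Thus it defines a section $\La_j$ of $\At$ over $V$. Up to sign, the image of $\La_1$ in $T_X$ is given by the map $\iota_{h'}:L_{h'}^{-1}\to T_X$ that moves the point $p_{h'}$. This map is zero if the vertex of $h'$ has type $(0,3)$ or $(1,1)$. Otherwise it vanishes nowhere on $X^\circ$.

\begin{lemma}\label{trans-lem}
Let $\si'$ be obtained from $\si$ by replacing $x$ with $f(x)=x+cx^{j+1}+\ldots$.

\noindent
(i) Clutching with the parameters $(f(x),y)$ is the same as clutching with $(x,\varphi)$, after regluing at $p_{h'}$ by
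$$\varphi=q/f^{-1}(q/y)=y+cq^jy^{1-j}+O(q^{j+1}).$$
If $f(x)=x/(1-cx)$, then $\varphi=y+cq$.

\noindent
(ii) One has $\Phi_\si^{-1}\Phi_{\si'}=\exp(cq^j\La_j+\ldots)$, where the omitted terms have weight $>j$.
\end{lemma}

\begin{proof}
(i) Put $z=f(x)$ and $f^{-1}(z)=zu(z)$; the formula for $\varphi$ means $y/u(q/y)$. The unit $u(z)$ transforms the node chart $(q,z,y)$ into $(q,x,y/u(z))$. On the punctured disk around $p_{h'}$ we have $z=q/y$.

\noindent
(ii) The reglued curve is a point of $V$ congruent to the original point modulo $q^j$. Its parameters differ from those prescribed by $\si$ by substitutions that are trivial modulo $q^j$. The linear parts of these substitutions rescale the normal coordinates. Modulo $q^jI$, the change of the point and the rescaling factors are given by $cq^j\La_j$, by the definition of $\La_j$. By (i), the nonlinear parts can be exchanged for regluings that are trivial modulo $q^jI$. Iterating, we get an $I$-adically convergent sequence of corrections, all of weight $>j$.
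\end{proof}

A derivation of $\OO_{\wh X}/I^{k+1}$ is an {\it Euler field} if it takes values in $I$ and is the identity on $I/I^2$. Such a derivation acts on $I^i/I^{i+1}$ by $i$, so its eigenspaces give an isomorphism with $\bigoplus_{i\le k}S^iN^\vee$. Hence $U^{(k)}$ is linear if and only if it has an Euler field. The same holds for the formal neighborhood.

\begin{lemma}\label{cocycle-lem}
Let $U\subset X$ be covered by gluing charts with transition maps $\exp(\gamma+\ldots)$, where $\gamma$ is a cocycle with values in $\At\ot S^jN^\vee$ and the omitted terms have weight $>j$.

\noindent
(i) If $\gamma$ has zero image in $T_X\ot S^jN^\vee$, then $U^{(j)}$ is linear.

\noindent
(ii) If $U^{(j+1)}$ is linear, then $\gamma$ is a coboundary.
\end{lemma}

\begin{proof}
In (i) the transition maps are the identity modulo $I^{j+1}$. For (ii), write an Euler field in each chart as $\sum q_e\partial_{q_e}+\theta_1+\theta_2+\ldots$, with $\theta_i$ of weight $i$. Under a transition map, $\theta_j$ changes by $\pm j\gamma$. It remains to project $\theta_j$ to $\At\ot S^jN^\vee$. This sheaf is a canonical direct summand in the vector fields of weight $j$, namely the sum of the $\G_m^E$-eigenspaces with characters in $\Z_{\ge0}^E$.
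\end{proof}

Retractions of $U^{(1)}$ onto $U$ form a torsor under $T_X\ot N^\vee$. By Lemma \ref{trans-lem}, its class is, up to sign,
\begin{equation}\label{first-obs-eq}
\sum_{\{h,h'\}\in E}(\alpha_h\iota_{h'}+\alpha_{h'}\iota_h)\in\bigoplus_e H^1(U,T_X\ot N_e^\vee).
\end{equation}

\subsection{Tails}

Let $h$ be heavy and let $w$ be the vertex of $h'$. For $w$ of type $(1,1)$ or $(0,3)$ we use the following {\it standard parameters}. In type $(1,1)$ we require that $dy$ extend to a global section of the dualizing sheaf. In type $(0,3)$ we place $p_{h'}$ and the two other points at $z=1,0,\infty$, and take the parameters $y=\log z$, $z$ and $1/z$.

\begin{lemma}\label{tail-lem}
Suppose that $w$ has standard parameters.

\noindent
(i) If $w$ is a tail, then a M\"obius change of $x_h$ does not change the gluing chart.

\noindent
(ii) If $w$ has type $(0,3)$, then $\La_1$ and $\La_2$ have zero image in $T_X$, and $\La_2(q_e)=\pm q_e/12$. If $e_1\ne e$ is an edge with exactly one half-edge at $w$, then $\La_1(q_{e_1})=\pm q_{e_1}$.

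\noindent
(iii) If $w$ has type $(1,1)$, then $\La_2$ has nonzero image in $T_{\MM_{1,1}}$.
\end{lemma}

\begin{proof}
In both types $\partial_y$ extends to a global vector field on the component. So the regluing $y\mapsto y+cq$ is undone by the automorphism $\exp(cq\,\partial_y)$ (cf.\ \cite[Lem.\ 4.2]{P}). In type $(0,3)$ this automorphism is $z\mapsto\exp(cq)z$. It fixes $0$ and $\infty$ and multiplies the parameters at these points by mutually inverse factors. This has no effect if the two points are legs or form a loop. Together with Lemma \ref{trans-lem}(i), this proves (i) and the assertions about $\La_1$.

In type $(0,3)$ the vector field
$$\frac{z+1}{2(z-1)}\,z\partial_z=\Bigl(\frac1y+\frac y{12}+\ldots\Bigr)\partial_y$$
is regular outside $z=1$ and vanishes at $0$ and $\infty$. It undoes the regluing $y\mapsto y+\epsilon/y$ at the cost of rescaling $dy$ by $1\pm\epsilon/12$. This finishes (ii). Finally, (iii) holds because $y^{-1}\partial_y\cdot(dy)^2$ has nonzero residue.
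\end{proof}

\subsection{Global parameters in genus at most $2$}

We recall two facts. The log cotangent bundle of $\Mb_g$ is $\pi_*\om^2$, where $\pi:\Mb_{g,1}\to\Mb_g$ is the universal curve and $\om$ is its dualizing sheaf. Also, the coarse space of $\MM_2$ is $\C^3/\mu_5$ \cite{Ig}, so the degeneration of the logarithmic Hodge spectral sequence \cite{De} gives
\begin{equation}\label{acyclic-eq}
H^j(\Mb_2,\Omega^i(\log))=0\quad\text{for }i+j>0.
\end{equation}

\begin{lemma}\label{par-lem}
For $g\le1$, every marked point of the universal curve over $\Mb_{g,n}$ has a global formal parameter up to rescaling. For $g=2$ it has a global formal parameter up to M\"obius substitutions.
\end{lemma}

\begin{proof}
Parameters can be pulled back along the map $\Mb_{g,n+1}\to\Mb_{g,n}$. Indeed, let $x$ be a parameter at $p_1$, and let $s$ be a local equation of the divisor where $p_{n+1}$ collides with $p_1$. By the description of stabilization as a blow-up \cite{Kn}, $x/s$ is a parameter at $p_1$ on the stabilized curve. A substitution $f$ induces the substitution
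\begin{equation}\label{pull-eq}
x\mapsto f(sx)/s,
\end{equation}
which is linear, respectively M\"obius, whenever $f$ is. So it suffices to treat $\Mb_{0,3}$, $\Mb_{1,1}$ and $\Mb_{2,1}$. In the first two cases we take the standard parameters.

By \eqref{acyclic-eq}, $H^1(\Mb_{2,1},\om^2)=H^1(\Mb_2,\pi_*\om^2)=0$. Hence the torsor of projective connections over $\Mb_{2,1}$ has a section. On the smooth locus of $\pi$ this is a projective connection along the fibers. Solving the Schwarzian equation, we get at each point a formal parameter up to M\"obius substitutions. Locally on $\Mb_{2,1}$, such a datum is a sequence of regular functions. So it extends over the locus of nodes, which has codimension $2$.
\end{proof}

\begin{prop}\label{lower-prop}
The neighborhood $\wh X$ is linear in cases (a) and (b) of Theorem \ref{lin-thm}. If every heavy half-edge is opposite to a vertex of type $(0,3)$ or $(1,1)$, then $\ell(X)\ge1$. If every heavy half-edge is opposite to a toric tail, then $\ell(X)\ge2$.
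\end{prop}

\begin{proof}
At the half-edges that are not heavy we use the parameters from Lemma \ref{par-lem}, taking the standard ones on tails. In case (a) the charts then agree on overlaps. In case (b) we use at the heavy half-edges the parameters from Lemma \ref{par-lem}, and the charts agree by Lemma \ref{tail-lem}(i).

The two bounds follow from Lemma \ref{cocycle-lem}(i). For the first one we take $j=1$ and use $\iota_{h'}=0$ for heavy $h$. For the second one, Lemmas \ref{trans-lem} and \ref{tail-lem}(i) allow us to take $j=2$, with $\gamma$ a combination of the fields $q_e^2\La_2$. These have zero image in $T_X\ot S^2N^\vee$.
\end{proof}

\section{Obstructions}\label{obs-sec}

\subsection{Sections over configuration spaces and over $\MM_g$}

Let $C$ be a smooth curve of genus $g\ge2$, and let $F_n\subset C^n$ be the complement of the diagonals. A subscript $a$ denotes the pull-back by the projection $p_a$. Let $\TT$ be the restriction of $T_{\MM_{g,1}}$ to $C$. We have an exact sequence
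$$0\to\om^{-1}\to\TT\to H^1(C,\om^{-1})\ot\OO\to0$$
whose coboundary map is an isomorphism. Hence $H^0(\TT\ot\om^{-i})=0$ for $i\ge0$. The pull-back of $T_{\MM_{g,n}}$ to $F_n$ is the fiber product of the $\TT_a$ over $H^1(C,\om^{-1})\ot\OO$. We call the projection to $H^1(C,\om^{-1})\ot\OO$ the {\it horizontal part}.

\begin{lemma}\label{conf-lem}
Let $\WW$ be a vector bundle on $C$.

\noindent
(i) If $H^0(\WW\ot\om^{-i})=0$ for all $i\ge0$, then $H^0(F_n,\WW_1\ot\om_2^{k_2}\cdots\om_n^{k_n})=0$ whenever all $k_a\le1$.

\noindent
(ii) If $H^0(\WW\ot\om^{-i})=0$ for all $i\ge3$, then every section over $F_n$ of the pull-back by $p_1$ of a $\WW$-torsor comes from $C$.
\end{lemma}

\begin{proof}
The leading coefficient of a pole of order $i$ along $p_a=p_b$ is a section over $F_{n-1}$ of the restricted bundle, twisted by $\om_a^{-i}$.

(i) By induction on $n$, there are no poles along $p_1=p_a$. So, letting only $p_1$ vary, we get global sections of $\WW$, and these vanish.

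(ii) First we show that $H^0(F_n,\WW_1\ot\om_a^{-k})=0$ for $a\ne1$ and $k\ge1$. By induction on $n$, a section has no poles along $p_a=p_b$ for $b\ne1$. By (i), it has at most a simple pole along $p_a=p_1$. It vanishes because $H^0(C,\om^{-k}(p_1))=0$.

It follows that a section of our torsor has no poles along $p_a=p_b$ for $a,b\ne1$. By (i), its pole along $p_a=p_1$ has order at most $2$. Since $h^0(\OO(2p_1))=1$ for general $p_1$, the section does not depend on $p_a$.
\end{proof}

On $C$, the class $\alpha\in H^1(C,\om)$ of the torsor of affine connections is a nonzero multiple of $c_1(\om)$. So Lemma \ref{conf-lem}(ii) gives
\begin{equation}\label{alpha-eq}
\alpha_a\ne0\quad\text{in }H^1(F_n,\om_a).
\end{equation}

The next lemma is classical in essence (see \cite{Fay}, \cite{BCFP}). We write $\E$ for the Hodge bundle and $\la$ for its determinant.

\begin{lemma}\label{berg-lem}
(i) For $g\ge3$, the class $\beta_a$ is nonzero on $\MM_{g,n}$.

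\noindent
(ii) Over the locus of compact type in $\Mb_2$, the $S^2\E$-torsor of symmetric bidifferentials with a double pole of biresidue $1$ on the diagonal has no section.
\end{lemma}

\begin{proof}
By Lemma \ref{conf-lem}(ii), in (i) we may assume $n=1$. So we have to show that the $\Omega^1$-torsor of projective connections over $\MM_g$ has no section. In (ii) we also deal with an $\Omega^1$-torsor, since $S^2\E=\Omega^1$ on this locus.

Let $B$ be the bidifferential with vanishing $a$-periods, $\eta_i$ the normalized differentials, and $\tau$ the period matrix. Then $B-\pi\sum(\operatorname{Im}\tau)^{-1}_{ij}\eta_i\eta_j$ does not depend on the homology basis. It gives a $C^\infty$ section of the torsor in (ii). By expansion along the diagonal it gives one in (i). In both cases the $\bar\partial$-derivative of this section is a nonzero multiple of $\partial\bar\partial\log\det\operatorname{Im}\tau$, a form representing a nonzero multiple of $c_1(\la)$. A holomorphic section would make this form $\bar\partial$-exact. This is impossible, since in both cases the base contains a complete curve on which $\la$ has positive degree.
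\end{proof}

\begin{lemma}\label{simple-lem}
For $g\ge3$, every endomorphism $\phi$ of the cotangent bundle of $\MM_g$ is a scalar.
\end{lemma}

\begin{proof}
{\bf Step 1}. We show that $\phi$ extends to an endomorphism of $\pi_*\om^2$ on $\Mb_g$. A pole of order $k\ge1$ along a boundary divisor gives a nonzero section of $\mathcal End(\pi_*\om^2)\ot N^k$ on it.

For $\De_{g_1,g_2}$ with $g_i\ge2$, we restrict to a general surface $C_1\times C_2$ swept out by the attaching points. There $\pi_*\om^2$ has a filtration with quotients $\OO$, $\om_1$, $\om_2$, and $N^{-1}=\om_1\om_2$. All graded pieces of $\mathcal End(\pi_*\om^2)\ot N^k$ have negative degree with respect to $\om_1+\om_2$, so there is no pole.

For $\De_{1,g-1}$, the same count on the curve $C_2$ gives $k\le1$. The case $k=1$ is excluded by the involution of the elliptic tail, which acts trivially on $\pi_*\om^2$ and by $-1$ on $N$.

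For $\De_0$ we use $C\times C$, where $C$ has genus $g-1$. This surface meets the other branches of the boundary only along its diagonal $\De$, which lies in $\De_{1,g-1}$. The quotients are now $\OO$, $\om_1$, $\om_2(\De)$, and $N^{-1}=\om_1\om_2(2\De)$. Again all degrees are negative.

\noindent
{\bf Step 2}. One can now invoke the stability of $\pi_*\om^2$ \cite[Thm.\ 4.1]{LSY}. Here is a direct argument in the spirit of \cite{YZ}. Quadratic differentials $Q$ with simple zeros and rational periods are dense, and each of them generates a Teichm\"uller curve. Over a complete curve covering it, we have a line bundle $\mathcal Q\subset\pi_*\om^2$ of positive degree containing $Q$. Its zeros form sections $z_i$ with $\deg z_i^*\om=\frac13\deg\mathcal Q$ (see \cite[Prop.\ 4.2]{CM} and its proof). The composition
$$\mathcal Q\to\pi_*\om^2\xrightarrow{\ \phi\ }\pi_*\om^2\to z_i^*\om^2$$
vanishes for degree reasons. Thus $\phi(Q)$ is proportional to $Q$. By density this holds for all $Q$. Hence $\phi$ is multiplication by a function on $\Mb_g$, which is constant.
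\end{proof}

\subsection{The first order}

Let $H=H^0(C,\om)$, and let $m:H\ot H\to H^0(C,\om^2)$ be the multiplication. By the K\"unneth formula and Serre duality,
\begin{equation}\label{kunneth-eq}
H^1(C^2,\om_2)=\End(H)\oplus H^1(C,\om).
\end{equation}
The class $\alpha_2$ is a nonzero element of the second summand. Let $[\De]$ be the coboundary of $1$ for the sequence $0\to\om_2\to\om_2(\De)\to\OO_\De\to0$. It is the image of the class of the diagonal, so its components are $\pm\operatorname{id}$ and $\pm$ the class of a point.

An element $\phi\in H^1(C,\om^{-1})\ot H\ot H$ is the same as a map $H^0(C,\om^2)\to H\ot H$. The obstruction to lifting it to a section of $\TT_1\ot\om_1\om_2$ is a class $\partial_1\phi\in H^1(C^2,\om_2)$. It is given by cup product with the first factor $H$. Thus $\partial_1\phi$ lies in $\End(H)$, and up to sign it is the partial trace of $\phi\circ m\in\End(H\ot H)$.

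\begin{prop}\label{first-prop}
Suppose that a heavy half-edge $h$ is opposite to a vertex $w$ of type other than $(0,3)$ and $(1,1)$, and that $\Ga$ is not the graph in case (c). Then $(X^\circ)^{(1)}$ has no retraction.
\end{prop}

\begin{proof}
Let $v$ be the vertex of $h$ and $e=\{h,h'\}$. Assume that the $e$-component of \eqref{first-obs-eq} vanishes. We fix the curves at all vertices other than $v$, and restrict to $F_{n_v}$.

If $w\ne v$, then the projection to the tangent space of the factor $w$ is $\alpha_h$ times a nonzero constant vector. This contradicts \eqref{alpha-eq}.

Now let $e$ be a loop at the points $p_1,p_2$. The horizontal part of a retraction is a section $\phi$ of $H^1(C,\om^{-1})\ot\om_1\om_2$ over $F_{n_v}$. Its coboundary in $\bigoplus_aH^1(F_{n_v},\om_a^{-1}\om_1\om_2)$ is $\pm(\alpha_2,\alpha_1,0,\ldots,0)$. If $n_v\ge3$, then $\phi$ lifts to $\TT_3\ot\om_1\om_2$. So $\phi=0$ by Lemma \ref{conf-lem}(i), which again contradicts \eqref{alpha-eq}.

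It remains to treat $n_v=2$ and $g_v\ge3$. The retraction gives a section over $F_2$ of the torsor under $\TT_1\ot\om_1\om_2$ induced by $\alpha_2$. This section has at most a simple pole on the diagonal, since $H^0(\TT\ot\om^{2-i})=0$ for $i\ge2$. Hence $\phi$ has at most a simple pole, and by the residue theorem it has none.

The kernel of $H^1(C^2,\om_2)\to H^1(F_2,\om_2)$ is spanned by $[\De]$, because $H^0(\om^{1-i})=0$ for $i\ge2$. Therefore $\alpha_2=r[\De]\pm\partial_1\phi$ for some $r\in\C$. By \eqref{kunneth-eq}, $r\ne0$ and $\partial_1\phi$ is a nonzero scalar. Thus $\operatorname{tr}(m\circ\phi)\ne0$.

As $C$ varies, $m\circ\phi$ is an endomorphism of the cotangent bundle of $\MM_{g_v}$. By Lemma \ref{simple-lem} it is a nonzero scalar. So $m$ is surjective for every $C$. This is false for hyperelliptic curves of genus $\ge3$.
\end{proof}

\subsection{The second and third orders}

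\begin{prop}\label{higher-prop}
Let $h$ be a heavy half-edge at a vertex $v$, and let $w$ be the vertex of $h'$.

\noindent
(i) If $w$ is an elliptic tail and $g_v\ge3$, then $(X^\circ)^{(2)}$ has no retraction.

\noindent
(ii) If $w$ has type $(0,3)$ and is not a tail, then $(X^\circ)^{(2)}$ is not linear.

\noindent
(iii) If $\Ga$ consists of $v$ and toric tails, and $g_v\ge3$, then $(X^\circ)^{(3)}$ is not linear.
\end{prop}

\begin{proof}
Put $e=\{h,h'\}$. We always use standard parameters on $w$, and in (iii) on all tails.

(i) A retraction extends the $j$-invariant of the tail to a function on $(X^\circ)^{(2)}$. Restrict it to the intersection of the divisors $D_{e_1}$, $e_1\ne e$. In a gluing chart it has the form $j+j_1q_e+j_2q_e^2$. By Lemmas \ref{trans-lem} and \ref{tail-lem}, the coefficient $j_2$ is unchanged under M\"obius changes of $x_h$. Under $x_h\mapsto x_h+bx_h^3+\ldots$ it changes by $\pm b\La_2(j)$. Fix general curves at all vertices other than $v$, so that $\La_2(j)\ne0$. Then the equation $j_2=0$ singles out a projective connection at $p_h$ over $\MM_{g_v,n_v}$. This contradicts Lemma \ref{berg-lem}(i).

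(ii) There is an edge $e_1\ne e$ with exactly one half-edge at $w$. Let $h_1$ be its other half-edge, so that $N_{e_1}\simeq L_{h_1}^{-1}$ and $h_1\ne h$. Apply Lemma \ref{cocycle-lem}(ii) with $j=1$. Take the $N_e^\vee$-component of $\gamma$, and project from $\At$ to the Atiyah algebra of $N_{e_1}$. By Lemma \ref{tail-lem}(ii), the result is the image of $\pm\alpha_h$ under the inclusion of $\OO$ into this algebra. So linearity would give a section $\zeta$ of $T_X\ot L_h$ over $X^\circ$ whose contraction with the Atiyah class $c_1(L_{h_1})$ is $\pm\alpha_h$.

Restrict this equality to $F_{n_v}$. If $h_1$ is not at $v$, the contraction vanishes there, because $L_{h_1}$ is pulled back from another factor. If $h_1$ is at $v$, then $L_{h_1}$ is pulled back from $\MM_{g_v,1}$. So the contraction depends only on the image of $\zeta$ in $\TT_{h_1}\ot\om_h$, which is zero by Lemma \ref{conf-lem}(i). In both cases we contradict \eqref{alpha-eq}.

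(iii) Here $X^\circ=\MM_{g_v,n_v}$. We apply Lemma \ref{cocycle-lem}(ii) with $j=2$, take the $N_e^{-2}$-component, and project to the Atiyah algebra of $N_e\simeq L_h^{-1}$. By Lemma \ref{tail-lem}(ii), linearity would give a section $\zeta$ of $T_X\ot L_h^2$ over $X^\circ$ whose contraction with $c_1(L_h)$ is a nonzero multiple of $\beta_h$.

Only the image of $\zeta$ in $\TT_h\ot\om_h^2$ matters. By Lemma \ref{conf-lem}(ii), this image comes from a section $\zeta_0$ of $T\ot\om^2$ on $\MM_{g_v,1}$. The horizontal part of $\zeta_0$ is an endomorphism of $\pi_*\om^2$. Its trace is the obstruction in $H^1(C,\om)$ to lifting it, so the trace is zero. By Lemma \ref{simple-lem} the horizontal part vanishes. Thus $\zeta_0$ is a section $\eta$ of the subbundle $\om^{-1}\ot\om^2=\om$. But a global section of a line bundle annihilates its Atiyah class, so $\eta\cdot c_1(\om)=0$. Hence $\beta_h=0$, contrary to Lemma \ref{berg-lem}(i).
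\end{proof}

\section{The non-separating divisor in genus $3$}\label{g3-sec}

\subsection{Vector fields}

In this section $X=\Mb_{2,2}$, and $\rho:X\to\Mb_2$ is the projection. The stack $X$ is a small resolution of the fiber square of the universal curve \cite{Kn}. Let $\om_1,\om_2$ be the pull-backs of $\om$, and let $\De\subset X$ be the divisor where $p_1$ and $p_2$ collide. Then $L_i=\om_i(\De)$, and the conormal bundle of $X$ is $L=\om_1\om_2(2\De)$. The direct images under $\rho$ of $\om_1^a\om_2^b$ are given by the K\"unneth formula.

We write $\de_0,\de_1$ for the boundary divisors of $\Mb_2$ and for their pull-backs, and we put $\E_2=\pi_*\om^2$. We will use the standard relations
$$10\la=\de_0+2\de_1,\qquad K_{\Mb_2}=3\la-\de_0=2\de_1-7\la,\qquad K_X=K_{\Mb_2}+\om_1+\om_2.$$
Multiplication identifies $S^2\E$ with $\Omega^1(\log\de_0)\subset\E_2$. Thus
$$\FF:=T_{\Mb_2}(-\log\de_0)=S^2\E^\vee=S^2\E\ot\la^{-2}.$$
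We call a sheaf on $\Mb_2$ {\it odd} if the hyperelliptic involution acts on it by $-1$. Odd sheaves have no cohomology. The bundle $\E$ is odd, while the involution acts trivially on $\E_2$.

Let $\DD$ be the locally free sheaf of vector fields on $\wh X$ that are tangent to $X$ and to those branches of the boundary of $\Mb_3$ which cut out $\de_0$ on $X$. Put $\DD_0=\DD/I\DD$ and $T'=T_X(-\log\de_0)$. There are exact sequences
\begin{equation}\label{D-eq}
0\to\OO\to\DD_0\to T'\to0,
\end{equation}
\begin{equation}\label{T-eq}
0\to\om_1^{-1}\oplus\om_2^{-1}\to T'\to\rho^*\FF\to\OO_\Sigma(\de_1)\to0,
\end{equation}
where $\Sigma$ is the reduced singular locus of the normal crossing divisor $\de_1\subset X$.

Let us check \eqref{T-eq}. The kernel of the middle map is reflexive, and it equals $\om_1^{-1}\oplus\om_2^{-1}$ outside of codimension $2$. Since $\rho$ is log smooth, the image contains all logarithmic vector fields. So the cokernel is the quotient of $\OO(\de_1)$ by the Jacobian ideal of $\de_1$, which is the ideal of $\Sigma$.

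Every curve in $\Sigma$ has a marked point on a rational bridge between the two parts of genus $1$. So one of these parts is unmarked. Its involution acts by $-1$ on $\OO(\de_1)$ and trivially on the $\om_i$. Hence
\begin{equation}\label{Sigma-eq}
H^0(\Sigma,\om_1^a\om_2^b(\de_1))=0\quad\text{for all }a,b.
\end{equation}

\subsection{A vanishing theorem}

We use Nadel's theorem \cite[Thm.\ 9.4.8]{La}: if $D$ is an effective $\mathbb Q$-divisor with multiplier ideal $\mathcal J(D)$, and $M$ is a line bundle with $M-K-D$ nef and big, then $H^1(M\ot\mathcal J(D))=0$. It holds on smooth proper Deligne--Mumford stacks with projective coarse space, where it follows in the usual way from the Kodaira vanishing of \cite{MO}. Recall that $\E$, $\om_1$ and $\om_2$ are nef, and that $\om_1+\om_2$ is big.

Let $W\subset\Mb_{2,1}$ be the closure of the divisor of Weierstrass points. Its class is $3\om-\la-\de_1$ (see e.g.\ \cite[Sec.\ 3]{CM}). It is the divisorial part of the fixed locus of the hyperelliptic involution. So it avoids the separating nodes, it is \'etale over $\Mb_2$ away from the nodes, and near a non-separating node $xy=t$ it is given by $x=y$. For rational $0<s<1$ put
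$$D_s=s(W_1+W_2)+(1-s)\de_0.$$
Then
\begin{equation}\label{KD-eq}
K_X+D_s=(1+3s)(\om_1+\om_2)+(3-12s)\la.
\end{equation}
Let $Z\subset X$ be the locus where $p_1$ and $p_2$ map to the same non-separating node. It has an \'etale double cover $\Mb_{1,2}\times\Mb_{0,4}$.

\begin{lemma}\label{mult-lem}
The multiplier ideal of $D_s$ is the ideal of $Z$.
\end{lemma}

\begin{proof}
Outside $Z$, the pair $(X,D_s)$ is \'etale locally a product of pairs of two kinds. The first is a line with at most one marked point, of coefficient $s$ or $1-s$. The second is a plane with three concurrent lines, of coefficients $s$, $1-s$, $1-s$. Both are klt, as $2-s<2$.

Near $Z$ the fiber square is given by $x_1y_1=x_2y_2$. Up to symmetry, $X$ has coordinates $(\tau,x,y)$ with $x_1=\tau x$, $y_1=y$, $x_2=x$, $y_2=\tau y$. Here $Z=\{x=y=0\}$. Apart from branches of $\de_0$ in the other variables,
$$D_s=s\{(y-\tau x)(x-\tau y)=0\}+(1-s)\{\tau xy=0\}.$$
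Blow up $Z$ and consider the chart $y=vx$; the other chart is symmetric. The crepant pull-back of $D_s$ is
$$\{x=0\}+s\{(v-\tau)(1-\tau v)=0\}+(1-s)\{\tau v=0\}.$$
The divisor in the $(\tau,v)$-plane has only nodes and one ordinary triple point, of total coefficient $2-s$. So it is klt. Hence the multiplier ideal is the direct image of the ideal of the exceptional divisor.
\end{proof}

\begin{prop}\label{van-prop}
For $k\ge2$ one has $H^1(X,\DD_0\ot(\om_1\om_2)^k)=0$.
\end{prop}

\begin{proof}
By \eqref{D-eq}, \eqref{T-eq}, \eqref{Sigma-eq} and symmetry, it suffices to prove that $H^1$ vanishes for the bundles
$$(\om_1\om_2)^k,\qquad\om_1^{k-1}\om_2^k,\qquad(\om_1\om_2)^k\ot\rho^*\FF.$$

\noindent
{\bf Step 1}. These bundles have no $H^1$ on $Z$. Indeed, on the double cover of $Z$ the $\om_i$ are trivialized by the residue. The bundle $\FF$ has there a filtration with quotients $\la^{-i}$, $0\le i\le2$, pulled back from $\Mb_{1,1}=\mathbb P(4,6)$. The group $H^1(\Mb_{1,2},\la^{-i})$ is an extension of $H^0(\Mb_{1,1},\la^{-i-1})=0$ by $H^1(\Mb_{1,1},\la^{-i})=0$.

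\noindent
{\bf Step 2}. Take $s=1/4$. By \eqref{KD-eq}, the class $a\om_1+b\om_2-K_X-D_s$ is nef and big for $a,b\ge2$. So Nadel's theorem, Lemma \ref{mult-lem} and Step 1 give $H^1(X,\om_1^a\om_2^b)=0$ for such $a,b$. The remaining line bundle $\om_1\om_2^2$ has $\rho_*=\E\ot\E_2$, which is odd, and $R^1\rho_*=\E_2$, which has no sections by \eqref{acyclic-eq}. So its $H^1$ vanishes too.

\noindent
{\bf Step 3}. Let $Y\to X$ be the projective bundle of quotients of $\rho^*\E$, with tautological class $\xi$. Then $K_Y=K_X+\la-2\xi$. The bundle $(\om_1\om_2)^k\ot\rho^*\FF$ is the direct image of
$$M_k=k(\om_1+\om_2)+2\xi-2\la.$$
For $s=1/2$ we get $M_k-K_Y-D_s=(k-\frac52)(\om_1+\om_2)+4\xi$. This class is nef and big for $k\ge3$, and we conclude as in Step 2.

\noindent
{\bf Step 4}. For $k=2$ we need $H^1(\Mb_2,\HH)=0$, where $\HH=\E_2\ot\E_2\ot\FF$. The class
$$M_2+2\de_1-K_Y=\om_1+\om_2+4\xi+4\la$$
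is nef and big, so $H^1(\HH(2\de_1))=0$. It is therefore enough to show that $\HH(2\de_1)|_{\de_1}$ has no sections, and that all sections of $\HH(\de_1)|_{\de_1}$ lift to $\Mb_2$.

Let $\la_1,\la_2$ be the Hodge bundles on the double cover $\Mb_{1,1}^2$ of $\de_1$. On this cover
$$\OO(\de_1)=(\la_1\la_2)^{-1},\qquad\FF=\la_1^{-2}\oplus(\la_1\la_2)^{-1}\oplus\la_2^{-2},\qquad0\to\la_1^2\oplus\la_2^2\to\E_2\to\OO\to0.$$
A bundle $\la_1^a\la_2^b$ has no sections unless $a,b\ge0$. So $\HH(2\de_1)$ has no sections on the cover. The sections of $\HH(\de_1)$ there come from two trivial subbundles, corresponding to $\la_1^2\ot\la_2^2\ot(\la_1\la_2)^{-1}$ and $\la_2^2\ot\la_1^2\ot(\la_1\la_2)^{-1}$. The deck transformation interchanges them. Hence $h^0(\de_1,\HH(\de_1))\le1$.

The universal binary sextic is a section $\chi_{6,-2}$ of $S^6\E\ot\la^{-2}(\de_1)$. Its polar coefficient is a nonzero multiple of $\eta_1^3\eta_2^3$, where $\eta_i$ are the differentials of the two elliptic curves \cite[Sec.\ 5, 6]{CFG}. Apply the maps
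$$S^6\E\ot\la^{-2}\to S^2\E\ot S^2\E\ot(S^2\E\ot\la^{-2})\to\HH.$$
We get a section of $\HH(\de_1)$ whose restriction to $\de_1$ has a nonzero component along $\eta_1^2\ot\eta_2^2\ot\eta_1\eta_2$. Thus the restriction map is onto.
\end{proof}

\subsection{The Euler field}

The section $1\in\OO\subset\DD_0$ is the common reduction of the fields $q\partial_q$ in the gluing charts. Any lift of it to $\DD$ is an Euler field. We construct such a lift modulo $I^k\DD$ by induction on $k$. The obstruction to passing from $I^k\DD$ to $I^{k+1}\DD$ is a class $o_k\in H^1(X,\DD_0\ot L^k)$.

\begin{lemma}\label{o1-lem}
One has $o_1=0$.
\end{lemma}

\begin{proof}
{\bf Step 1}. We show that $o_1$ maps to zero in $H^1(X,T'\ot L)$. In this proof $\alpha_i\in H^1(X,\om_i)$ denotes the class pulled back from $\Mb_{2,1}$. By \eqref{pull-eq}, it induces the class of affine connections in $H^1(X,L_i)$. So, as in \eqref{first-obs-eq}, the image of $\pm o_1$ is the image of
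$$(\alpha_2,\alpha_1)\in H^1(X,\om_2)\oplus H^1(X,\om_1)=H^1(X,(\om_1^{-1}\oplus\om_2^{-1})\ot\om_1\om_2).$$

The map $S^2\E\to\E\ot\E\to\om_1\om_2$ is a section $\phi$ of $\rho^*\FF\ot\om_1\om_2$. By \eqref{Sigma-eq}, it has a coboundary $(\partial_1\phi,\partial_2\phi)$ for the sequence \eqref{T-eq}. This coboundary dies in $H^1(T'\ot\om_1\om_2)$.

On a smooth fiber, $\phi\circ m$ is the projector of $H\ot H$ onto $S^2H$. Its partial trace is $\frac32\operatorname{id}$. So by \eqref{kunneth-eq} there are constants $r,c$ such that
$$\alpha_2=r[\De]+c\,\partial_1\phi$$
on every smooth fiber. Here $[\De]$ is the restriction of the coboundary of $1$ for $0\to\om_2\to L_2\to\OO_\De\to0$. This identity holds on $X$ as well, since $R^1\rho_*\om_2$ is locally free and $\rho_*\om_2=\E$ is odd. By symmetry, $\alpha_1=r[\De]+c\,\partial_2\phi$ in $H^1(X,\om_1)$, with the same $c$. The classes $[\De]$ die after twisting by $\OO(\De)$. Hence $(\alpha_2,\alpha_1)$ dies in $H^1(T'\ot L)$.

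\noindent
{\bf Step 2}. By \eqref{D-eq}, $o_1$ comes from $H^1(X,L)$. It is invariant under the swap of $p_1$ and $p_2$. So it suffices to show that $H^1(X,L)$ has no invariants.

Let $\pi_1:X\to\Mb_{2,1}$ forget $p_2$. Then $R^1\pi_{1*}L=0$, and the biresidue gives an exact sequence
$$0\to\om\ot\pi^*\E\to\pi_{1*}L\to\OO\to0.$$
Using \eqref{acyclic-eq} and the oddness of $\E$, we get $H^1(\Mb_{2,1},\OO)=0$ and an equivariant exact sequence
$$\C\to H^1(\Mb_2,\E\ot\E)\to H^1(X,L)\to0.$$
The invariant part of the middle term is $H^1(\Omega^1(\log\de_0))$. It is one-dimensional, by \eqref{acyclic-eq} and the residue sequence along $\de_1$. The image of $1\in\C$ is the class of the torsor of symmetric bidifferentials. It lies in the invariant part, and it is nonzero by Lemma \ref{berg-lem}(ii).
\end{proof}

\begin{prop}\label{g3-prop}
The formal neighborhood of $\Mb_{2,2}\to\Mb_3$ is linear.
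\end{prop}

\begin{proof}
By Lemma \ref{o1-lem}, it remains to show that $o_k=0$ for $k\ge2$, whatever lift was chosen at the previous step.

The divisor $\De\subset X$ is the stratum of $\Mb_3$ whose graph is a vertex of genus $2$ with a toric tail carrying a loop. By Proposition \ref{lower-prop}, the gluing charts identify the completion of $\wh X$ along $\De$ with $\wh N_e\times\Spf\C[\![t]\!]$. Here $e$ is the separating edge and $I=(t)$. The other branches occurring in the definition of $\DD$ are pulled back from $\De$. Hence on this completion $\DD$ is graded by the powers of $t$.

Let $J\subset\OO_{\wh X}$ be the invertible ideal of the branch $q_e=0$, so that $J|_X=\OO(-\De)$. Thanks to the grading, the sequence
$$0\to\DD_0\ot L^k\to\DD/I^{k+1}\DD\to\DD/I^k\DD\to0$$
becomes a split exact sequence of sheaves of vector spaces after reduction modulo $J^{2k}$. So $o_k$ restricts to zero on $2k\De$. Therefore it comes from
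$$H^1(X,\DD_0\ot L^k(-2k\De))=H^1(X,\DD_0\ot(\om_1\om_2)^k),$$
and this group is zero by Proposition \ref{van-prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin-thm}]
Part (i) follows from Propositions \ref{lower-prop} and \ref{g3-prop}. Suppose that $\Ga$ is not on the list in (i). Then it has a heavy half-edge. Since $\ell(X)\le\ell(X^\circ)$, it is enough to bound $\ell(X)$ from below and $\ell(X^\circ)$ from above.

If some heavy half-edge is opposite to a vertex of type other than $(0,3)$ and $(1,1)$, then $\ell=0$ by Proposition \ref{first-prop}. Otherwise $\ell(X)\ge1$ by Proposition \ref{lower-prop}. If some heavy half-edge is opposite to a vertex of type $(0,3)$ that is not a tail, then $\ell=1$ by Proposition \ref{higher-prop}(ii).

In the remaining case all heavy half-edges are opposite to tails. As $\Ga$ is connected, it consists of one vertex $v$ with tails attached, and $g_v\ge3$ because we are not in case (b). If one of the tails is elliptic, then $\ell=1$ by Proposition \ref{higher-prop}(i). If all of them are toric, then $\ell=2$ by Propositions \ref{lower-prop} and \ref{higher-prop}(iii).

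When there are no vertices of type $(0,3)$, the upper bounds come from Propositions \ref{first-prop} and \ref{higher-prop}(i), both of which exclude retractions.
\end{proof}

\end{document}
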